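# The $p$-adic Brolin theorem by counting roots in irrational discs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the theorem of Favre and Rivera-Letelier that, for a rational map over $\mathbb C_p$, the iterated preimages of every non-exceptional point equidistribute towards a mixing measure whose support is the Berkovich Julia set. The proof uses no potential theory. Averaging over fibres sends the indicator of a disc of irrational radius to a constant plus a multiple of another such indicator, and we iterate this identity.

## 1. Introduction

Let $K=\mathbb C_p$ and $\mathbb P^1=K\cup\{\infty\}$. Let $\mathsf P$ be the Berkovich projective line and $\mathbb H=\mathsf P\setminus\mathbb P^1$. Fix $R\in K(z)$ of degree $D\ge2$. The *exceptional set*
$$\mathcal E=\{a\in\mathbb P^1: R^{-2}(a)=\{a\}\}$$
consists of the points totally invariant under $R$ or $R^2$. For $a\in\mathbb P^1$, let $R^{n*}\delta_a$ be the sum of the Dirac masses at the solutions of $R^n(z)=a$, counted with multiplicity.

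**Theorem** (Favre–Rivera-Letelier [FR04]). *There is a Radon probability measure $\rho$ on $\mathsf P$ with the following properties.*

**(a)** *For every $a\in\mathbb P^1\setminus\mathcal E$, we have $D^{-n}R^{n*}\delta_a\to\rho$ weakly.*

**(b)** *The measure $\rho$ is invariant and mixing under $R$.*

**(c)** *The support of $\rho$ is the Julia set. Precisely, for $x\in\mathsf P$ the following are equivalent:*

- (i) $x\in\operatorname{supp}\rho$;
- (ii) $\bigcup_{n\ge0}R^n(U)\supset\mathsf P\setminus\mathcal E$ *for every neighbourhood $U$ of $x$;*
- (iii) $\bigcup_{n\ge0}R^n(U)\supset\mathbb H$ *for every neighbourhood $U$ of $x$.*

The Julia set is described by (iii) in [FR04] and by (ii) in later accounts, so we treat both. The proof also shows that, for each continuous test function, the convergence in (a) is uniform in $a$ outside any neighbourhood of $\mathcal E$.

### Previous work

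The complex theorem is due to Brolin [Br], Lyubich [L] and Freire–Lopes–Mañé [FLM]. The $p$-adic proof in [FR04] has four ingredients:

1. the Laplacian on real trees and its continuity theorem, from [FJ];
2. local degrees at points of $\mathbb H$, and the compatibility of the Laplacian with pull-back;
3. the construction of $\rho$ from a convergent series of potentials;
4. an estimate of the speed at which orbits in $\mathbb H$ approach $\mathbb P^1$.

Full details, over any complete algebraically closed non-archimedean field, are in [FR10]. The accounts of Baker–Rumely [BR10] and Jonsson [J] also rest on potential theory. For maps and points defined over a number field, (a) follows from the equidistribution of points of small height [BR06, CL, FR06].

Several ideas used below are known. The formula counting preimages in a disc is due to Rivera-Letelier [RL] and Faber [F, Proposition 3.10]. DeMarco and Faber [DF] (see also Okuyama [O]) use it along an orbit, and distinguish the case where local degrees are $o(D^n)$ from the case where the orbit is eventually totally ramified. They take the equilibrium measure as given, and treat the second case through the hyperbolic geometry of the ramification locus. The use of the averaging operator goes back to Lyubich [L], and deducing mixing from it is standard.

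### What is new

The contribution is the proof, which needs none of the ingredients 1–4. It constructs $\rho$ and proves equidistribution in a single step, from the counts of preimages in discs. The key is to use only discs whose radius is not in $|K^*|=p^{\mathbb Q}$. This has two effects.

- Every nonzero polynomial has a single dominant term, so the counting formula takes a few lines.
- In the totally ramified case, a resultant identity shows that the radii obey $r\mapsto r^D/q$ for a constant $q$. The only positive fixed point lies in $p^{\mathbb Q}$, so our radii tend to $0$ or $\infty$.

The core of the argument is §3, which concerns only polynomials and ordinary discs in $K$.

### Background assumed

We use the theorems of Stone–Weierstrass, Riesz and Urysohn, and the fact that $R$ has $2D-2$ critical points. About $\mathsf P$ we use only the following foundational facts; see [BR10, Chapters 2 and 9] or [FR10, §§2.1–2.2].

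**(B1)** The space $\mathsf P$ is compact Hausdorff. It contains $\mathbb P^1$, with its usual topology, as a dense subspace, and $\mathbb H$ is also dense. The functions $|z-c|$, for $c\in K$, extend to continuous functions $\mathsf P\to[0,\infty]$ that separate points.

**(B2)** A nonconstant rational map extends to a continuous open self-map of $\mathsf P$ preserving $\mathbb H$.

Openness is used once, in Lemma 3, and only for (c).

## 2. Preliminaries

We recall two classical properties of $\mathcal E$, with proofs.

**(E1)** *A finite set $F\subset\mathbb P^1$ with $R^{-1}(F)\subset F$ is contained in $\mathcal E$.*

The fibres over points of $F$ are disjoint nonempty subsets of $F$. So each is a single point, and $R$ permutes $F$. Each point of $F$ is then critical of multiplicity $D-1$. Hence $\#F\le2$, and $R^{-2}(a)=\{a\}$ for $a\in F$.

**(E2)** *There is a nonempty closed set $X\subset\mathbb P^1$, disjoint from $\mathcal E$, with $R^{-1}(X)\subset X$.*

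The points of $\mathcal E$ are critical fixed points of $R^2$. So $\mathcal E$ is finite and has an open neighbourhood $V\ne\mathbb P^1$ with $R^2(V)\subset V$. For $a\in\mathcal E$, applying (E1) to $\{a\}\cup R^{-1}(a)$ gives $R(a)\in\mathcal E$. Thus $V\cap R^{-1}(V)$ is a forward invariant open neighbourhood of $\mathcal E$. Let $X$ be its complement.

For a bounded function $f:\mathbb P^1\to\mathbb R$, put
$$Lf(a)=\frac1D\sum_{R(z)=a}f(z),$$
counting multiplicities. Then $L^nf(a)$ is the integral of $f$ against $D^{-n}R^{n*}\delta_a$. We write $f_n\Rightarrow\ell$ if $f_n$ tends to the constant $\ell$ uniformly outside every neighbourhood of $\mathcal E$ in $\mathbb P^1$.

Choose the coordinate so that $\infty$ is a fixed point of $R$. Then
$$R=P/Q,\qquad P\text{ monic of degree }D,\qquad Q=b\prod_j(z-\beta_j),\quad \deg Q<D,$$
with $P$ and $Q$ coprime. For $a\in K$, the fibre $R^{-1}(a)$ consists of the $D$ roots $w_1,\dots,w_D$ of the monic polynomial $P-aQ$. The product
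$$\prod_i|Q(w_i)|=|b|^D\prod_j|(P-aQ)(\beta_j)|=|b|^D\prod_j|P(\beta_j)|=:q^D \tag{1}$$
does not depend on $a$. This defines a constant $q\in p^{\mathbb Q}$.

## 3. Counting preimages in a disc

An *irrational disc* is a set $B(c,r)=\{z\in K:|z-c|<r\}$ with $r>0$ and $r\notin p^{\mathbb Q}$.

Fix such a disc. For a nonzero polynomial $G=\sum g_i(z-c)^i$, the nonzero numbers $|g_i|r^i$ are distinct. Let $\|G\|$ be the largest, and call the corresponding term *dominant*.

*The degree of the dominant term is the number of roots of $G$ in $B(c,r)$.* Indeed, this is clear for linear $G$. By the ultrametric inequality, the dominant term of a product has as its degree the sum of the degrees of the dominant terms of the factors.

**Lemma 1.** *For every irrational disc $B=B(c,r)$ there are an irrational disc $B'=B(c',r')$ and integers $s,m$, with $0<|m|\le D$, such that*
$$L\mathbf 1_B=\frac sD+\frac mD\,\mathbf 1_{B'}. \tag{2}$$
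*If $|m|=D$, then $s=0$, $m=D$, and*
$$R^{-1}(B')=B,\qquad |Q|=q\ \text{ on }B,\qquad r'=r^D/q. \tag{3}$$

*Proof.* Let $s$ be the degree of the dominant term of $Q$. Choose $c'\in K$ so that the coefficient of $(z-c)^s$ in $P-c'Q$ vanishes. The dominant term of $P-c'Q$ then has degree $s+m$ with $m\neq0$. The number
$$r'=\|P-c'Q\|/\|Q\|$$
lies in $r^mp^{\mathbb Q}$, hence not in $p^{\mathbb Q}$. For $a\in K$, write
$$P-aQ=(P-c'Q)-(a-c')Q.$$
If $|a-c'|<r'$, the first summand has the larger norm, so $a$ has $s+m$ preimages in $B$. Otherwise $|a-c'|>r'$, the second summand has the larger norm, and $a$ has $s$ preimages in $B$. The point $\infty$ also has $s$ preimages in $B$. This proves (2).

Since $0\le s<D$ and $0\le s+m\le D$, we have $|m|\le D$, with equality only when $s=0$ and $m=D$. In that case (2) gives $R^{-1}(B')=B$. The constant term of $Q$ is dominant, so $|Q|=\|Q\|$ on $B$. As $B$ contains a whole fibre, (1) gives $\|Q\|=q$. Finally, the dominant term of $P-c'Q$ is $(z-c)^D$, so $r'=r^D/q$. ∎

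**Proposition 2.** *For every irrational disc $B$ there is a constant $\ell$ with $L^n\mathbf 1_B\Rightarrow\ell$.*

*Proof.* Start with $B_0=B$ and apply Lemma 1 repeatedly. We obtain discs $B_{n+1}=(B_n)'$, integers $m_n$ and constants $\alpha_n$ with
$$L^n\mathbf 1_B=\alpha_n+\lambda_n\mathbf 1_{B_n},\qquad \lambda_n=\prod_{k<n}\frac{m_k}{D}.$$
Since $L$ takes averages, the intervals $[\inf L^n\mathbf 1_B,\ \sup L^n\mathbf 1_B]$ are nested. Their lengths are $|\lambda_n|$. If $|m_n|<D$ infinitely often, then $\lambda_n\to0$, and $L^n\mathbf 1_B$ tends to a constant uniformly on $\mathbb P^1$.

Otherwise $|m_n|=D$ for all large $n$, and we consider only such $n$ from now on. Then $\alpha_n$ and $\lambda_n$ are independent of $n$, so it suffices to show that $\mathbf 1_{B_n}\Rightarrow0$ or $\mathbf 1_{B_n}\Rightarrow1$. Let $r_n$ be the radius of $B_n$ and put $r_*=q^{1/(D-1)}$. By (3),
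$$R^{-1}(B_{n+1})=B_n,\qquad r_{n+1}/r_*=(r_n/r_*)^D .$$
Since $r_*\in p^{\mathbb Q}$, we have $r_n\ne r_*$. Hence $r_n\to\infty$ or $r_n\to0$.

*Case $r_n\to\infty$.* On $B_n$ we have $|Q|=q$, and no $\beta_j$ lies in $B_n$. So $q\ge|b|\,r_n^{\deg Q}$, which forces $Q$ to be constant. Thus $R$ is a polynomial and $\infty\in\mathcal E$.

Let $Y\subset K$ be any bounded set containing $0$ and $R(0)$. Once $r_n>\operatorname{diam}Y$, the function $\mathbf 1_{B_n}$ is constant on $Y$. This constant does not depend on $n$, because $\mathbf 1_{B_n}(0)=\mathbf 1_{B_{n+1}}(R(0))$. So $\mathbf 1_{B_n}\Rightarrow0$ or $\mathbf 1_{B_n}\Rightarrow1$.

*Case $r_n\to0$.* Pick $z_n\in B_n$. The monic polynomial $P-R(z_n)Q$ has all its roots in $B_n$, so its derivative at $z_n$ has absolute value at most $r_n^{D-1}$. Multiplying by $Q(z_n)$ gives
$$|(P'Q-PQ')(z_n)|\le q\,r_n^{D-1}\longrightarrow0 .$$
So $z_n$ approaches the finite zero set of the nonzero polynomial $P'Q-PQ'$. The set $F$ of limit points of $(z_n)$ is therefore finite, and $\operatorname{dist}(z_n,F)\to0$.

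Let $a\in F$ and $R(w)=a$. The roots of $P-z_{n+1}Q$ lie in $B_n$, so
$$\operatorname{dist}(w,B_n)^D\le|P(w)-z_{n+1}Q(w)|=|Q(w)|\,|a-z_{n+1}| .$$
The right side tends to $0$ along a subsequence, so $w\in F$. By (E1), $F\subset\mathcal E$. Hence each neighbourhood of $\mathcal E$ contains $B_n$ for all large $n$, and $\mathbf 1_{B_n}\Rightarrow0$. ∎

## 4. Equidistribution, invariance and mixing

**Proof of (a).** Two discs are nested or disjoint. So the real linear combinations of $1$ and of indicators of irrational discs form an algebra. Let $\mathcal A$ be its uniform closure. Since $L$ does not increase the supremum norm, Proposition 2 extends by linearity and uniform approximation: for every $f\in\mathcal A$ there is a constant $\ell(f)$ with
$$L^nf\Rightarrow\ell(f). \tag{4}$$

The functions in $C(\mathsf P)$ whose restriction to $\mathbb P^1$ lies in $\mathcal A$ form a closed unital subalgebra. It contains each $e^{-|z-c|}$, because $e^{-t}$ is a uniform limit on $[0,\infty]$ of step functions whose jumps lie in $(0,\infty)\setminus p^{\mathbb Q}$. By (B1) and Stone–Weierstrass, this subalgebra is all of $C(\mathsf P)$.

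Thus (4) holds for all $f\in C(\mathsf P)$. The functional $\ell$ is linear and positive, and $\ell(1)=1$. By the Riesz theorem, $\ell(f)=\int f\,d\rho$ for a Radon probability measure $\rho$. Now (4) is statement (a), with the uniformity announced in §1. ∎

**Proof of (b).** Let $f,g\in C(\mathsf P)$, and take $a$ in the set $X$ of (E2). We have $L^n(f\cdot(g\circ R^n))=g\,L^nf$, and all iterated preimages of $a$ lie in $X$. Therefore, for every $k$,
$$\big|L^{k+n}\big(f\cdot(g\circ R^n)\big)(a)-\ell(f)\,L^kg(a)\big|\le\|g\|_\infty\sup_X|L^nf-\ell(f)| .$$
Letting $k\to\infty$ gives
$$\Big|\int f\cdot(g\circ R^n)\,d\rho-\int f\,d\rho\int g\,d\rho\Big|\le\|g\|_\infty\sup_X|L^nf-\ell(f)| .$$
For $f=1$ the right side is $0$, so $\rho$ is invariant. For general $f$ it tends to $0$ by (4). Since $\rho$ is invariant and $C(\mathsf P)$ is dense in $L^2(\rho)$, the left side tends to $0$ for all $f,g\in L^2(\rho)$. This is mixing. ∎

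## 5. The support

Let $S=\operatorname{supp}\rho$. Applying (a) to a point of $X$ shows that $S$ lies in the closure of $X$ in $\mathsf P$. Hence $S\cap\mathcal E=\emptyset$.

**Lemma 3.** $R^{-1}(S)=S$.

*Proof.* Invariance of $\rho$ gives $R(S)\subset S$. Conversely, let $x\notin S$. Choose a continuous $f\ge0$ that vanishes on $S$ and equals $1$ on an open neighbourhood $U$ of $x$. As $R(U)$ is open, there is a continuous $g$ with $0\le g\le\mathbf 1_{R(U)}$ and $g(R(x))=1$.

Every point of $R(U)\cap\mathbb P^1$ has a preimage in $U\cap\mathbb P^1$, so $g\le D\,Lf$ on $\mathbb P^1$. Applying $L^n$ and using (4), we get $\ell(g)\le D\,\ell(f)=0$. Hence $R(x)\notin S$. ∎

**Proof that (i) and (ii) are equivalent.** Let $U$ be a neighbourhood of $x\in S$. Choose a continuous $f\ge0$ with $\operatorname{supp}f\subset U$ and $f(x)>0$, so that $\ell(f)>0$. Any $y\in\mathsf P\setminus\mathcal E$ has an open neighbourhood $Y$ whose closure misses $\mathcal E$. By (4), $L^nf>0$ on $Y\cap\mathbb P^1$ for large $n$. So the compact set $R^n(\operatorname{supp}f)$ contains $Y\cap\mathbb P^1$, and by density it contains $y$. This proves (ii).

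If $x\notin S$, take $U=\mathsf P\setminus S$. By Lemma 3, its iterates all miss the nonempty set $S\subset\mathsf P\setminus\mathcal E$. So (ii) fails. ∎

Clearly (ii) implies (iii). If $S$ meets $\mathbb H$, the same neighbourhood $U=\mathsf P\setminus S$ shows that (iii) fails for $x\notin S$. The next lemma covers the remaining case. It is needed only for description (iii) of the Julia set.

**Lemma 4.** *If $S\subset\mathbb P^1$ and $x\notin S$, then (iii) fails at $x$.*

*Proof.* By Lemma 3 and (E1), $S$ is infinite. Also $S\ne\mathbb P^1$, since $S$ is closed in $\mathsf P$. We no longer need $R(\infty)=\infty$, so we change coordinate to make $S$ a compact subset of $K$. Then $S$ contains no pole of $R$.

For $z\in K$ put
$$d(z)=\operatorname{dist}(z,S),\qquad N(z)=\{c\in S:|z-c|\le d(z)\},\qquad \eta(z)=\rho(N(z)).$$
Set $d(\infty)=\infty$ and $\eta(\infty)=1$.

*If $C\subset\mathsf P\setminus S$ is compact, then $\eta$ has a positive lower bound on $C\cap\mathbb P^1$.* Indeed, $d\ge t$ on $C\cap K$ for some $t>0$. The closed discs of radius $t$ cut $S$ into finitely many nonempty relatively open pieces. Each has positive mass, and $N(z)$ contains one of them.

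Choose $\delta>0$ smaller than the distance from $S$ to every finite pole. Let $C\subset\mathsf P\setminus S$ be a compact neighbourhood of $x$ containing the compact set
$$\{y\in\mathsf P:|y-c|\ge\delta\text{ for all }c\in S\}.$$
By Lemma 3, $R(C)$ also misses $S$. So there is $\varepsilon>0$ with $\eta\ge\varepsilon$ on $(C\cup R(C))\cap\mathbb P^1$.

*The set $\{z\in\mathbb P^1:\eta(z)\ge\varepsilon\}$ is forward invariant.* If $d(z)\ge\delta$, then $z\in C$, so $\eta(R(z))\ge\varepsilon$. Suppose instead that $d(z)<\delta$, and let $c\in N(z)$ and $c'\in N(R(z))$. Each finite pole of $R$ is equidistant from $z$ and $c$. Each zero $u$ of $R-c'$ lies in $S$, so
$$|c-u|\le\max(|c-z|,|z-u|)=|z-u|.$$
Factoring $R-c'$, we obtain $|R(c)-c'|\le|R(z)-c'|=d(R(z))$, and hence $R(c)\in N(R(z))$. Thus $N(z)\subset R^{-1}(N(R(z)))$, and invariance of $\rho$ gives $\eta(z)\le\eta(R(z))$. This proves the forward invariance.

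As $S$ is infinite, some $c\in S$ has $\rho(\{c\})<\varepsilon$. For small $r>0$, the open set $Y=\{y\in\mathsf P:|y-c|<r\}$ then has mass less than $\varepsilon$. For $z\in Y\cap\mathbb P^1$ we have $N(z)\subset Y$, so $\eta(z)<\varepsilon$.

Let $U$ be the interior of $C$. By forward invariance, each open set $U\cap R^{-n}(Y)$ contains no point of $\mathbb P^1$, and is therefore empty. So all iterates of $U$ miss $Y$, which meets $\mathbb H$. ∎

This completes the proof of the theorem.

## 6. Remarks

1. Proposition 2 fails for general discs. For $R(z)=z^2$ and $B=\{|z|<1\}$, we have $L^n\mathbf 1_B=\mathbf 1_B$ for all $n$. Irrational radii exclude this behaviour, which is why maps of good reduction need no separate treatment.

2. With $|K^*|$ in place of $p^{\mathbb Q}$, the proof works over every complete, algebraically closed, nontrivially valued non-archimedean field of characteristic $0$ with $|K^*|\ne\mathbb R_{>0}$. For other fields, see [FR10].
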